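# Optimal decay of correlations for g-measures with non-summable variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud, Fernández and Galves proved that a normalized potential with variations $O(n^{-\alpha})$, $\alpha>1$, has correlations $O(n^{-\alpha})$. For $\frac12<\alpha\le1$ the best known bound was $O(n^{-(2\alpha-1)+\varepsilon})$. We prove the optimal bound $O(n^{-\alpha})$ for every $\alpha>\frac12$. More generally, a regular bound $w_n$ on the variations passes to the correlations if and only if $\sum w_n/\sqrt n<\infty$. Square summability of the variations alone gives the rate $n^{-1/2+o(1)}$. At the critical scale we prove uniqueness and polynomial decay whenever $\limsup\sqrt n\,\mathrm{var}_n\phi<2\sqrt2$. Previously, uniqueness was known below the constant $2$, without a rate.

## 1. Introduction

### Setting

Let $A$ be a standard Borel space, for example a finite set. Let $X$ be the space of histories $x=(\dots,x_{-2},x_{-1})$ with entries in $A$. We write $x\omega$ for $x$ followed by a finite word $\omega$. The shift $T$ deletes the last symbol. We write $x\equiv_m x'$ if the last $m$ symbols of $x$ and $x'$ agree. For bounded measurable $F:X\to\mathbb R$, put
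$$\mathrm{var}_mF=\sup_{x\equiv_m x'}|F(x)-F(x')|,\qquad \mathrm{osc}\,F=\mathrm{var}_0F .$$

A probability kernel $g(da|x)$ has the transfer operator $LF(x)=\int F(xa)\,g(da|x)$. A *$g$-measure* is a probability $\mu$ with $\mu L=\mu$. From $L^n(f\cdot G\circ T^n)=G\,L^nf$ it follows that $\mu$ is $T$-invariant and that
$$\Big|\int G\circ T^n\,f\,d\mu-\mu(G)\mu(f)\Big|\le\|G\|_{L^1(\mu)}\,\|L^nf-\mu(f)\|_\infty\le\|G\|_{L^1(\mu)}\,\mathrm{osc}\,L^nf. \tag{1}$$
We therefore state our bounds for $\mathrm{osc}\,L^nf$.

We use two nonincreasing sequences to measure the memory of $g$.

* The *logarithmic variation* $v_m$ is the least $v\in[0,\infty]$ such that $g(\cdot|x)\le e^{v}g(\cdot|x')$ whenever $x\equiv_mx'$. For a normalized potential $\phi$, with $g(a|x)=e^{\phi(xa)}$, we have $v_m=\mathrm{var}_{m+1}\phi$.
* The *Hellinger variation* $h_m\ge0$ is defined by
$$1-\tfrac12h_m^2=\inf_{x\equiv_mx'}\rho\big(g(\cdot|x),g(\cdot|x')\big),\qquad \rho(P,Q)=\int\sqrt{dP\,dQ}.$$

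If $e^{-v}\le p/q\le e^v$, then $\sqrt{pq}\ge (p+q)/(2\cosh(v/2))$. Hence
$$1-\tfrac12h_m^2\ge e^{-v_m^2/8},\qquad h_m\le v_m/2. \tag{2}$$

**Throughout we assume $h_0<\sqrt2$.** This holds if $v_0<\infty$, and so for every continuous normalized potential on a finite alphabet. Observables $f$ are bounded and measurable.

### Previous results

Bressaud, Fernández and Galves [4, Theorem 1] bounded the correlations in (1) for finite alphabets and summable variations. If the variations of $\phi$ and $f$ are $O(n^{-\alpha})$ with $\alpha>1$, their bound is $O(n^{-\alpha})$. Other approaches to the summable case are in [9] and [11].

For square-summable variations, Johansson and Öberg [6] proved that $L^nf$ converges and asked for a rate. Johansson, Öberg and Pollicott [7] proved uniqueness and convergence, again without a rate, when $v_n=o(n^{-1/2})$.

The best rates we know in the non-summable range are due to Gallesco and Takahashi [5, Theorem 2]. For variations $O(n^{-\alpha})$ with $\frac12<\alpha\le1$, they obtain
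$$O\big(n^{-(2\alpha-1)+\varepsilon}\big)\quad\text{for every }\varepsilon>0 .$$
They allow countable alphabets and use a $\chi^2$-variation, which dominates $h_n^2$. Their exponent tends to $0$ as $\alpha\downarrow\frac12$.

For $\alpha<\frac12$, uniqueness can fail [2]. At $\alpha=\frac12$, Berger, Conache, Johansson and Öberg [1] proved uniqueness when $\limsup\sqrt n\,v_n<2$, and asked whether $2$ is the critical value.

### New results

A *weight* is a positive nonincreasing sequence $(w_n)_{n\ge0}$ such that $w_n\le Dw_{2n}$ for some constant $D$. Put
$$\|f\|_w=\sup_{n\ge0}\frac{\mathrm{var}_nf}{w_n},\qquad W_n=\sum_{k=1}^n\frac{w_k}{\sqrt k}.$$

**Theorem 1.** *Let $w$ be a weight. Suppose that $h_n\le w_n$ for all large $n$ and that $\limsup\sqrt n\,h_n<\frac14$. Then there is a unique $g$-measure, and there is $C=C(g,w)$ such that*
$$\mathrm{osc}\,L^nf\le C\,\|f\|_w\,w_n\,e^{24W_n}\qquad(n\ge1).$$
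*In particular, the rate is $O(w_n)$ when $\sum w_k/\sqrt k<\infty$.*

Taking for $w_n$ a suitable multiple of $(n+1)^{-\alpha}$ or of $(n+1)^{-1/2}$ gives the following rates.

| Kernel | $\mathrm{var}_nf$ | $\mathrm{osc}\,L^nf$ |
|---|---|---|
| $h_n=O(n^{-\alpha})$, $\alpha>\frac12$ | $O(n^{-\alpha})$ | $O(n^{-\alpha})$ |
| $h_n=o(n^{-1/2})$, for instance $\sum h_n^2<\infty$ | $O(n^{-1/2})$ | $O(n^{-1/2+\varepsilon})$ for all $\varepsilon>0$ |
| $\limsup\sqrt n\,v_n<c<\frac1{24}$ | $O(n^{-1/2})$ | $O(n^{-1/2+12c})$ |

The next theorem covers larger constants at the critical scale. It shows that $2$ is not the critical value for uniqueness.

**Theorem 2.** *For each $0<c<2\sqrt2$ there is $\theta=\theta(c)>0$ with the following property. If $\limsup\sqrt n\,v_n<c$, then there is a unique $g$-measure, and there is $C=C(g,c)$ such that*
$$\mathrm{osc}\,L^nf\le C\,n^{-\theta}\,\sup_{k\ge0}\,(k+1)^\theta\,\mathrm{var}_kf\qquad(n\ge1).$$

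**Theorem 3 (lower bounds).** *Let $w$ be a weight such that $w_1\le1$ and $\sqrt n\,w_n$ is nonincreasing for $n\ge1$. In each of the following cases there are a continuous kernel with $v_n\le w_n$ for all $n$, a continuous function $f$ of the last symbol, and $c_0>0$, such that the stated bound holds for all $n\ge3$.*

*(a) On an alphabet of eight symbols, $\mathrm{osc}\,L^nf\ge c_0\,w_nW_n$.*

*(b) On a compact alphabet, $\mathrm{osc}\,L^nf\ge c_0\,w_ne^{\kappa W_n}$, where $\kappa=(\log2)/816$.*

For these weights, the rate $O(w_n)$ therefore holds for all finite-alphabet kernels with $v_n\le w_n$ if and only if $\sum w_k/\sqrt k<\infty$. It can never be replaced by $o(w_n)$. On general alphabets, the factor $e^{24W_n}$ in Theorem 1 is optimal up to the constant in the exponent.

We also record two consequences.

**Corollary 4.** *(a) Suppose $\sum_{k\ge1}(h_k+\mathrm{var}_kf)/\sqrt k<\infty$. Let $(Z_k)$ be the stationary chain of histories with transition operator $L$. Then the process $n^{-1/2}\sum_{k=1}^{\lfloor nt\rfloor}(f(Z_k)-\mu(f))$, $0\le t\le1$, converges in law to a constant multiple, possibly zero, of Brownian motion.*

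*(b) Suppose $h_n=O(n^{-\alpha})$ with $\alpha>\frac12$. Uniformly over pairs of initial histories, the laws of the whole future after time $n$ are at total variation distance $O(n^{1/2-\alpha})$.*

Part (a) covers every $\alpha>\frac12$, whereas the decay exponent of [5] exceeds $\frac12$ only for $\alpha>\frac34$. Part (b) removes the $\varepsilon$-loss in [5, Corollary 2].

### Method

A coupling bound charges the full oscillation of $f$ for each disagreement. We charge a disagreement that occurs $k$ steps before the end only $\mathrm{osc}\,L^kf$, and we use blocks that shrink geometrically towards the end (Lemma 7). This gives a recursion for $\mathrm{osc}\,L^nf$ in terms of its own earlier values.

Several ingredients come from earlier work. The comparison with an auxiliary Markov chain is from [4]. Hellinger estimates on growing blocks are from [7], and the condition $pb>1$ in Lemma 8 is from [1]. Lemma 10 uses the reduction to biased coins from the composition theorem of differential privacy [8]. The examples use averages over many scales, in the spirit of [3] and [2].

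## 2. Block estimates

Let $P_x^\ell$ be the law of the next $\ell$ symbols given the history $x$. With total variation normalized to lie in $[0,1]$, put
$$\tau(m,\ell)=\sup_{x\equiv_mx'}d_{TV}(P^\ell_x,P^\ell_{x'}).$$
We often use that $\mathrm{osc}\,L^nF$ is nonincreasing in $n$.

**Lemma 5.** *For $m\ge0$ and $\ell\ge1$,*
$$\tau(m,\ell)\le\Big(\sum_{k=m}^{m+\ell-1}h_k^2\Big)^{1/2}\le\sqrt\ell\,h_m,\qquad 1-\tau(m,\ell)\ge\frac12\prod_{k=m}^{m+\ell-1}\big(1-\tfrac12h_k^2\big)^2>0 .$$

*Proof.* Let $x\equiv_mx'$. If $\omega$ has length $i$, then $x\omega\equiv_{m+i}x'\omega$. Integrating out the symbols one at a time, starting with the last, gives
$$\rho:=\rho(P_x^\ell,P_{x'}^\ell)\ge\prod_{k=m}^{m+\ell-1}\big(1-\tfrac12h_k^2\big)\ge1-\frac12\sum_{k=m}^{m+\ell-1}h_k^2 .$$
Now use the standard inequality $d_{TV}\le\sqrt{1-\rho^2}$. Its right side is at most $\sqrt{2(1-\rho)}$ and at most $1-\rho^2/2$. ∎

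**Lemma 6.** *If $0\le p\le1-\tau(m,\ell)$, then*
$$\mathrm{var}_mL^\ell F\le p\,\mathrm{var}_{m+\ell}F+(1-p)\,\mathrm{osc}\,F .$$

*Proof.* Let $x\equiv_mx'$, $P=P_x^\ell$ and $Q=P_{x'}^\ell$. The measure $P\wedge Q$ has mass at least $p$, so some multiple $R\le P\wedge Q$ of it has mass exactly $p$. Write
$$L^\ell F(x)-L^\ell F(x')=\int\big(F(x\omega)-F(x'\omega)\big)\,dR+\Big[\int F(x\omega)\,d(P-R)-\int F(x'\omega)\,d(Q-R)\Big].$$
The first term is at most $p\,\mathrm{var}_{m+\ell}F$. The bracket is at most $(1-p)\,\mathrm{osc}\,F$. ∎

For a given observable $f$, write
$$r(n)=\mathrm{osc}\,L^nf,\qquad S(n)=r(0)+\sum_{i\ge0:\ 2^i<n}2^{i/2}\,r(2^i).$$

**Lemma 7.** *For all $m,n\ge0$,*
$$\mathrm{var}_mL^nf\le\mathrm{var}_mf+h_m\,S(n).$$

*Proof.* Lemmas 5 and 6 give
$$\mathrm{var}_mL^\ell F\le\mathrm{var}_mF+\sqrt\ell\,h_m\,\mathrm{osc}\,F.$$
The case $n=0$ is trivial, and $n=1$ follows by taking $\ell=1$. If $2^i<n\le2^{i+1}$, take $F=L^{2^i}f$ and $\ell=n-2^i\le2^i$. This gives
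$$\mathrm{var}_mL^nf\le\mathrm{var}_mL^{2^i}f+h_m2^{i/2}r(2^i).$$
Since $S(n)=S(2^i)+2^{i/2}r(2^i)$, induction completes the proof. ∎

The next lemma expresses that two chains can be made to agree on $m$ consecutive symbols in expected time $O(m)$.

**Lemma 8.** *Let $b\ge2$ and $m_0\ge1$ be integers, and let $1/b<p<1$. Suppose that $1-\tau(m,(b-1)m)\ge p$ for all $m\ge m_0$. Fix $M>(b-1)/(pb-1)$. Then for all sufficiently large $m$ of the form $m_0b^J$, all integers $N\ge Mm$, and all bounded measurable $F$,*
$$\mathrm{osc}\,L^NF\le\frac{Mm}N\,\mathrm{osc}\,F+\Big(1-\frac{Mm}N\Big)\max_{0\le t\le N}\mathrm{var}_mL^tF .$$

*Proof.* Put $m_J=m_0b^J$, and consider a Markov chain on the levels $0<m_0<m_1<\cdots$. Let $a^+$ denote the level after $a$. A move from $a$ takes time $a^+-a$. It leads to $a^+$ with probability $p_a$, and to $0$ otherwise. Here $p_0=1-\tau(0,m_0)$, which is positive by Lemma 5, and $p_a=p$ for $a\ge m_0$.

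Let $E_J$ be the expected time to reach $m_J$ from $0$. Then
$$E_0=\frac{m_0}{p_0},\qquad E_{J+1}=\frac{E_J+(b-1)m_J}{p}.$$
Since $pb>1$, the ratio $E_J/m_J$ converges to $(b-1)/(pb-1)$. Thus $E_J\le Mm_J$ for large $J$.

Fix such a $J$. Put $m=m_J$, and let $\sigma$ be the time needed to reach $m$. Put
$$O=\mathrm{osc}\,F,\qquad V=\max_{0\le t\le N}\mathrm{var}_mL^tF\le O .$$
We claim that for every level $a\le m$ and every $0\le t\le N$,
$$\mathrm{var}_aL^tF\le V+(O-V)\,\mathbb P_a(\sigma>t). \tag{3}$$

We argue by induction on $t$. For $a=m$, (3) follows from the definition of $V$. Let $a<m$ and $\ell=a^+-a$. If $t<\ell$, the right side of (3) equals $O$, so (3) holds. If $t\ge\ell$, Lemma 6 gives
$$\mathrm{var}_aL^tF\le p_a\,\mathrm{var}_{a^+}L^{t-\ell}F+(1-p_a)\,\mathrm{var}_0L^{t-\ell}F .$$
Then (3) follows from the induction hypothesis and the identity
$$\mathbb P_a(\sigma>t)=p_a\,\mathbb P_{a^+}(\sigma>t-\ell)+(1-p_a)\,\mathbb P_0(\sigma>t-\ell).$$

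Finally take $a=0$ and $t=N$ in (3), and use $\mathbb P_0(\sigma>N)\le Mm/N$. ∎

Call $f$ *$k$-local* if it depends only on the last $k$ symbols.

**Lemma 9.** *Suppose that $h_m\to0$. Suppose also that, for each $k$, $\mathrm{osc}\,L^nf\to0$ uniformly over $k$-local $f$ with $|f|\le1$. Then there is exactly one $g$-measure.*

*Proof.* The intervals $[\inf L^nf,\sup L^nf]$ are nested. Hence the law of the last $k$ symbols after $n$ steps converges in total variation, and the limit does not depend on the initial history. These limits are consistent in $k$, so they define a probability $\mu$ on $X$.

We have $L^nf\to\mu(f)$ uniformly for local $f$. By uniform approximation, the same holds whenever $\mathrm{var}_mf\to0$. If $f$ is local, then $\mathrm{var}_mLf\to0$ by Lemma 7. Therefore $\mu(Lf)=\lim L^{n+1}f=\mu(f)$, and $\mu$ is a $g$-measure.

Any $g$-measure $\nu$ satisfies $\nu(f)=\nu(L^nf)\to\mu(f)$ for local $f$, so $\nu=\mu$. ∎

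By Lemma 9, it suffices to prove the decay estimates in Theorems 1 and 2.

## 3. Proof of Theorem 1 and Corollary 4

### Proof of Theorem 1

Assume $\|f\|_w\le1$, so that $r(n)\le w_0$. All constants and thresholds below are independent of $f$.

Choose a power of two $m_0$ such that $\sqrt m\,h_m\le\frac14$ and $h_m\le w_m$ for $m\ge m_0$. By Lemma 5, Lemma 8 applies with $b=2$, $p=\frac34$ and $M=3$. Put
$$z_j=2^{j/2}r(2^j),\qquad a_j=2^{j/2}w_{2^j},\qquad B_j=1+S(2^{j+1})=1+r(0)+\sum_{i=0}^jz_i .$$

Fix an integer $s\ge3$. Apply Lemma 8 to $F=L^{2^j}f$ with $N=2^j$ and $m=2^{j-s}$, and bound the maximum by Lemma 7. For all $j$ beyond a threshold depending on $s$,
$$r(2^{j+1})\le3\cdot2^{-s}\,r(2^j)+w_{2^{j-s}}\,B_j. \tag{4}$$
We use (4) twice.

*Step 1: growth of $B_j$.* Take $s=3$ and multiply (4) by $2^{(j+1)/2}$. Since $3\sqrt2/8<2/3$,
$$z_{j+1}\le\tfrac23z_j+4a_{j-3}B_j .$$
So $Q_j=B_j+2z_j$ satisfies, for large $j$,
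$$Q_{j+1}-Q_j=3z_{j+1}-2z_j\le12a_{j-3}Q_j .$$
For $i\ge1$, monotonicity of $w$ gives $a_i\le2\sum_{2^{i-1}<k\le2^i}w_k/\sqrt k$. Consequently
$$B_j\le Q_j\le C_1\exp\Big(12\sum_{i=1}^ja_i\Big)\le C_1e^{24W_{2^j}}. \tag{5}$$

*Step 2: decay of $r$.* Now choose $s\ge3$ with $3\cdot2^{-s}D\le\frac12$, and put
$$q_j=\frac{r(2^j)}{w_{2^j}\,e^{24W_{2^j}}}.$$
By (4), (5) and the inequality $w_n\le Dw_{2n}$,
$$q_{j+1}\le\tfrac12q_j+C_1D^{s+1}$$
for large $j$. Hence $q_j\le C_2$ for all $j$. For $2^j\le n<2^{j+1}$ we conclude that
$$r(n)\le r(2^j)\le C_2D\,w_ne^{24W_n}.\qquad∎$$

### Proof of Corollary 4

(a) Since $h$ is nonincreasing, the hypothesis implies $\sqrt n\,h_n\to0$. Put
$$w_n=\frac1n\sum_{k=1}^n\Big(h_k+\mathrm{var}_kf+\frac1k\Big),\qquad w_0=w_1 .$$
This is a weight with $D=2$. It satisfies $h_n\le w_n$ for $n\ge1$, and $\|f\|_w<\infty$. Exchanging the order of summation shows that $\sum w_n/\sqrt n<\infty$. Theorem 1 gives $\|L^kf-\mu(f)\|_\infty=O(w_k)$. Hence
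$$\sum_{n\ge1}n^{-3/2}\Big\|\sum_{k=1}^n\big(L^kf-\mu(f)\big)\Big\|_{L^2(\mu)}\le C\sum_{k\ge1}\frac{w_k}{\sqrt k}<\infty .$$
By (1), applied to local observables, $\mu$ is mixing. So the stationary chain is ergodic.

The claim now follows from the theorem of Peligrad and Utev [10]. It states that a centered, square-integrable, adapted, stationary ergodic sequence satisfies the weak invariance principle if its partial sums $\Sigma_n$ obey $\sum n^{-3/2}\|\mathbb E(\Sigma_n|\mathcal F_0)\|_2<\infty$.

(b) Let $f(x)$ be the probability, given the history $x$, of a fixed event in the infinite future. Then $L^tf(x)$ is the probability of the same event shifted by $t$. Letting $\ell\to\infty$ in Lemma 5 gives $\mathrm{var}_mL^tf\le Cm^{1/2-\alpha}$ for all $t$. As in (4), Lemma 8 yields
$$r(2^{j+1})\le3\cdot2^{-s}r(2^j)+C\,2^{(j-s)(1/2-\alpha)} .$$
Choose $s$ large and argue as in Step 2. The constants do not depend on the event. ∎

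## 4. Proof of Theorem 2

Fix $0<c<2\sqrt2$, and suppose that $v_k\le\varepsilon_k:=c/\sqrt k$ for all large $k$. We first sharpen the lower bound on $1-\tau$ from Lemma 5.

**Lemma 10.** *There are an integer $b\ge2$ and $p\in(1/b,1)$, depending only on $c$, such that $1-\tau(m,(b-1)m)\ge p$ for all large $m$.*

*Proof.* Fix $b\ge2$. Let $m$ be large, $\ell=(b-1)m$ and $x\equiv_mx'$.

Let $m\le k<bm$, and let $\omega$ be a word of length $k-m$. The measures $\nu=g(\cdot|x\omega)$ and $\nu'=g(\cdot|x'\omega)$ satisfy $\nu\le e^{\varepsilon_k}\nu'$ and $\nu'\le e^{\varepsilon_k}\nu$. Therefore
$$\nu_+=\frac{e^{\varepsilon_k}\nu-\nu'}{e^{\varepsilon_k}-1},\qquad \nu_-=\frac{e^{\varepsilon_k}\nu'-\nu}{e^{\varepsilon_k}-1}$$
are probability measures that depend measurably on $\omega$. With $\pi_k=e^{\varepsilon_k}/(1+e^{\varepsilon_k})$, we have
$$\nu=\pi_k\nu_++(1-\pi_k)\nu_-,\qquad \nu'=(1-\pi_k)\nu_++\pi_k\nu_- .$$

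Let $\xi=(\xi_k)_{m\le k<bm}$ be independent signs with $\mathbb P(\xi_k=1)=\pi_k$. Generate a word one symbol at a time, using $\nu_{\xi_k}$ at step $k$. The word has law $P_x^\ell$. The same procedure with input $-\xi$ produces $P_{x'}^\ell$. Applying a common Markov kernel does not increase total variation, so
$$\tau(m,\ell)\le d_{TV}\big(\mathrm{law}(\xi),\mathrm{law}(-\xi)\big).$$
The likelihood ratio of these two laws is $e^\Lambda$, where $\Lambda=\sum_k\varepsilon_k\xi_k$. By symmetry,
$$1-\tau(m,\ell)\ge2\,\mathbb P(\Lambda<0).$$

As $m\to\infty$,
$$\mathbb E\Lambda=\sum_k\varepsilon_k\tanh(\varepsilon_k/2)\to\tfrac12c^2\log b,\qquad \mathrm{Var}\,\Lambda\to c^2\log b,\qquad\max_k\varepsilon_k\to0 .$$
Let $\Phi$ be the standard normal distribution function. Lindeberg's central limit theorem gives
$$\liminf_{m\to\infty}\big(1-\tau(m,(b-1)m)\big)\ge2\,\Phi\big(-\tfrac c2\sqrt{\log b}\big).$$
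As $b\to\infty$, the right side is $b^{-c^2/8+o(1)}$. Since $c^2<8$, it exceeds $1/b$ for some $b$. Choose $p$ strictly between the two. ∎

### A contraction inequality

Take $b,p$ from Lemma 10, and fix an integer $M>(b-1)/(pb-1)$. Put $\delta=\frac14e^{-Mc^2/2}$. For large $m$ and $1\le t\le2Mm$, Lemma 5 and (2) give
$$1-\tau(m,t)\ge\tfrac12e^{-tv_m^2/4}\ge2\delta .$$
By Lemma 6, and trivially for $t=0$,
$$\mathrm{var}_mL^tF\le2\delta\,\mathrm{var}_mF+(1-2\delta)\,\mathrm{osc}\,F\qquad(0\le t\le2Mm).$$
Lemma 8 with $N=2Mm$ now gives
$$\mathrm{osc}\,L^{2Mm}F\le(1-\delta)\,\mathrm{osc}\,F+\delta\,\mathrm{var}_mF$$
for large $m$ of the form $m_0b^J$. For every large $m$, the interval $[m,bm)$ contains a number of this form. Hence, for all large $m$ and all $F$,
$$\mathrm{osc}\,L^{2Mbm}F\le(1-\delta)\,\mathrm{osc}\,F+\delta\,\mathrm{var}_mF. \tag{6}$$

### The induction

Put $K=2048$ and $H=2MbK+1$. Choose $\theta\in(0,\frac14]$ with
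$$(1-\delta/2)(2H)^\theta\le1 .$$
This choice depends only on $c$. Normalize $f$ so that $\mathrm{var}_kf\le(k+1)^{-\theta}$ for all $k$. Then $r\le1$.

Choose $n_0\ge1$ such that, for $n\ge n_0$, inequality (6) holds with $m=Kn$ and
$$h_{Kn}\le\frac c{2\sqrt{Kn}}\le\frac1{32\sqrt n}.$$
Put $C=\max\{4,(Hn_0)^\theta\}$. We prove by induction that $r(t)\le Ct^{-\theta}$ for all $t\ge1$.

This is clear for $t\le Hn_0$. Let $t>Hn_0$ and $n=\lfloor t/H\rfloor$. Then $n_0\le n<t$ and $n\ge t/(2H)$. By the induction hypothesis,
$$S(n)\le C\Big(1+\sum_{2^i<n}2^{i(1/2-\theta)}\Big)\le C\Big(1+\frac{n^{1/2-\theta}}{1-2^{-1/4}}\Big)\le8Cn^{1/2-\theta}.$$
Lemma 7 gives
$$\mathrm{var}_{Kn}L^nf\le n^{-\theta}+\tfrac14Cn^{-\theta}\le\tfrac12Cn^{-\theta}.$$
Now apply (6) with $F=L^nf$ and $m=Kn$:
$$r(t)\le r(Hn)\le(1-\delta/2)\,Cn^{-\theta}\le(1-\delta/2)(2H)^\theta\,Ct^{-\theta}\le Ct^{-\theta}.\qquad∎$$

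## 5. Proof of Theorem 3

In both examples, the initial history creates a bias of order $w_n$ at time $n$. A normalized sum of $\ell$ signs amplifies a small bias by a factor of order $\sqrt\ell$, and the kernel may depend on that sum with strength $w_\ell$. We make this precise below.

### Preliminaries

For $i\ge0$, put
$$\lambda_i=\frac{w_{2^{i+1}}}{32},\qquad\gamma_i=\frac{2^{i/2}\lambda_i}6,\qquad\psi_i(z)=\max\Big\{-1,\min\Big\{1,\frac z{3\cdot2^{i/2}}\Big\}\Big\}.$$
The assumptions on $w$ give $w_n\le n^{-1/2}$ and $\lambda_{i+1}\le\lambda_i/\sqrt2$. Hence $\gamma_i\le1$ and
$$\sum_{k\ge i}\lambda_k\le4\lambda_i\le\tfrac18\,2^{-i/2}. \tag{7}$$
If $2^j\le t<2^{j+1}$, then
$$\lambda_j\ge\frac{w_t}{32D},\qquad W_t\le1+\sum_{i<j}2^{(i+1)/2}w_{2^{i+1}}\le1+272\sum_{i<j}\gamma_i. \tag{8}$$

**Lemma 11.** *Let $\ell=2^i$. Let $Y_1,\dots,Y_\ell$ be independent signs with means $q_1,\dots,q_\ell$, and put $\Psi(q)=\mathbb E\,\psi_i(\sum_sY_s)$. Suppose that $q^-\le q^+$ coordinatewise and that both vectors lie in*
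$$\mathcal K_\ell=\Big\{q\in[-\tfrac12,\tfrac12]^\ell:\ \Big|\sum_sq_s\Big|\le\tfrac12\sqrt\ell\Big\}.$$
*Then*
$$\Psi(q^+)-\Psi(q^-)\ge\frac1{6\sqrt\ell}\sum_s(q_s^+-q_s^-).$$

*Proof.* Fix $s$ and put $Z=\sum_{s'\ne s}Y_{s'}$. Then
$$\partial_s\Psi=\tfrac12\,\mathbb E\big[\psi_i(Z+1)-\psi_i(Z-1)\big].$$
On $\mathcal K_\ell$ we have $|\mathbb EZ|\le\sqrt\ell$. Thus $\mathbb EZ^2\le2\ell$ and $\mathbb P(|Z|\le2\sqrt\ell)\ge\frac12$. On this event the bracket equals $2/(3\sqrt\ell)$, and it is always nonnegative. So $\partial_s\Psi\ge1/(6\sqrt\ell)$ on the convex set $\mathcal K_\ell$. Integrate along the segment from $q^-$ to $q^+$. ∎

### Common structure of the examples

A symbol is a finite or infinite list of signs $(u,y^0,y^1,\dots)$. Given the history $x$, the new signs are independent. The sign $u$ is fair, and $y^e$ has mean $\beta_e(x)$. Each $\beta_e$ is a sum of terms of the two forms
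$$\lambda_i\,u_{-2^{i+1}}\qquad\text{and}\qquad\lambda_i\,\psi_i\Big(\sum_{k=1}^{2^i}y^{e+1}_{-k}\Big).$$
For each $i$, each form is used exactly once among all the $\beta_e$.

By (7), $\sum_e|\beta_e|\le\frac14$. The kernel therefore has the continuous positive density $\prod_e(1+\beta_e(x)y^e)$ with respect to the uniform product measure. If $x\equiv_nx'$, only terms with $2^{i+1}>n$ can differ. Hence
$$v_n\le2\sup_{x\equiv_nx'}\sum_e|\beta_e(x)-\beta_e(x')|\le8\sum_{i:\ 2^{i+1}>n}\lambda_i\le w_n .$$

Start two chains from the all-plus and all-minus histories, with new symbols at times $0,1,2,\dots$. Use the same signs $u_t$, $t\ge0$, and the same independent uniform variables $U_{t,e}$ in both. Let $\beta_e^\pm(t)$ be the value of $\beta_e$ on the history before time $t$ in each chain. Set $y_t^{e,\pm}=1$ exactly when $U_{t,e}\le(1+\beta_e^\pm(t))/2$.

Every term of every $\beta_e$ is nondecreasing in the history. So the plus chain dominates the minus chain at all times, and every term contributes nonnegatively to
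$$d_e(t):=\mathbb E\big[y_t^{e,+}-y_t^{e,-}\big]=\mathbb E\big[\beta_e^+(t)-\beta_e^-(t)\big].$$
We take $f(x)=y^0_{-1}$, for which
$$\mathrm{osc}\,L^{t+1}f\ge d_0(t).$$
Since $w_{t+1}\le w_t$ and $W_{t+1}\le\min\{2W_t,W_t+1\}$, it suffices to bound $d_0(t)$ below by a constant times $w_tW_t$ in part (a), and by a constant times $w_te^{\kappa W_t}$ in part (b).

From now on fix $t\ge2$, and let $j\ge1$ satisfy $2^j\le t<2^{j+1}$.

### Part (a)

Use the eight symbols $(u,y^0,y^1)$, with
$$\beta_1=\sum_{i\ge0}\lambda_iu_{-2^{i+1}},\qquad\beta_0=\sum_{i\ge0}\lambda_i\,\psi_i\Big(\sum_{k=1}^{2^i}y^1_{-k}\Big).$$
Condition on the sequence $u$. In each chain the signs $y_s^{1,\pm}$, $s\ge0$, are then independent, with means $\zeta_s\pm\Delta_s$, where
$$\zeta_s=\sum_{k:\ 2^{k+1}\le s}\lambda_ku_{s-2^{k+1}},\qquad\Delta_s=\sum_{k:\ 2^{k+1}>s}\lambda_k .$$

Fix $i<j$, put $\ell=2^i$, and let $s$ range over the window $t-\ell\le s<t$. There $2^i\le s<2^{j+1}$, so (7) gives
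$$\lambda_j\le\Delta_s\le\frac1{8\sqrt\ell}.$$
Minkowski's inequality and (7) give
$$\Big\|\sum_s\zeta_s\Big\|_2\le\sqrt\ell\sum_k\lambda_k\le\frac{\sqrt\ell}8 .$$
Thus $|\sum_s\zeta_s|\le\sqrt\ell/4$ with probability at least $\frac34$. On this event both vectors of means lie in $\mathcal K_\ell$. By Lemma 11, the $i$-th term of $\beta_0$ contributes at least
$$\lambda_i\cdot\frac34\cdot\frac{2\ell\lambda_j}{6\sqrt\ell}=\frac32\lambda_j\gamma_i$$
to $d_0(t)$. Hence
$$d_0(t)\ge\tfrac32\lambda_j\sum_{i<j}\gamma_i .$$
By (8), $W_t\le(272+\gamma_0^{-1})\sum_{i<j}\gamma_i$ and $\lambda_j\ge w_t/(32D)$. This proves (a).

### Part (b)

If $W_n$ is bounded, (b) follows from (a). Otherwise $\sum\gamma_i=\infty$ by (8). Since $\gamma_i\le1$, we can split $\{0,1,2,\dots\}$ into consecutive finite intervals $I_0<I_1<\cdots$ such that
$$2\le\sum_{i\in I_e}\gamma_i\le3 .$$
Use infinitely many signs $(u,y^0,y^1,\dots)$, with
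$$\beta_e=\sum_{i\in I_e}\lambda_i\Big[u_{-2^{i+1}}+\psi_i\Big(\sum_{k=1}^{2^i}y^{e+1}_{-k}\Big)\Big].$$

Condition on $u$ and on all $U_{s,e'}$ with $e'\ge e+2$. This determines the numbers $\beta_{e+1}^\pm(s)$. In each chain the signs $y_s^{e+1,\pm}$, $s\ge0$, are then independent with these means.

For $i\in I_e$, (7) gives
$$|\beta_{e+1}|\le2\sum_{k>i}\lambda_k\le\tfrac14\,2^{-i/2}.$$
So the vectors of means over any window of $2^i$ nonnegative times lie in $\mathcal K_{2^i}$. Put $\ell_e=2^{\max I_e}$. Apply Lemma 11 and take expectations. For $s\ge\ell_e$ we obtain
$$d_e(s)\ge\sum_{i\in I_e}\gamma_i\,2^{-i}\sum_{s'=s-2^i}^{s-1}d_{e+1}(s')\ge2\min_{s-\ell_e\le s'<s}d_{e+1}(s'). \tag{9}$$

Let $E$ be the index with $j\in I_E$. At every time $0\le s\le t$, the term $\lambda_ju_{-2^{j+1}}$ of $\beta_E$ reads the initial history. Hence $d_E(s)\ge2\lambda_j$ at these times. Also $\sum_{e<E}\ell_e<2^j\le t$, so (9) can be iterated $E$ times starting from $d_0(t)$. This gives
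$$d_0(t)\ge2^{E+1}\lambda_j .$$
By (8), $W_t\le1+816(E+1)$. Therefore
$$d_0(t)\ge\frac{w_t}{32D}\,e^{\kappa(W_t-1)}.\qquad∎$$

### Lower bounds for correlations

In both examples, Theorem 2 gives a unique $g$-measure $\mu$. It has full support, and $L^nf$ is continuous. So the supremum of the correlation in (1) over $\|G\|_{L^1(\mu)}\le1$ equals $\|L^nf-\mu(f)\|_\infty$, which is at least $\frac12\mathrm{osc}\,L^nf$. Thus Theorem 3 also bounds from below the quantity estimated in [4] and [5].

The rate $w_n$ cannot be improved even for two fixed one-symbol observables. In the stationary chain of example (a), the signs $u_t$ are independent and fair, so
$$\mathrm{Cov}(u_0,y_n^1)=w_n/32\qquad(n=2,4,8,\dots).$$

## 6. What remains open

We do not know whether $2\sqrt2$ is optimal in Theorem 2, or whether uniqueness can fail when $v_n=O(n^{-1/2})$. When $W_n\to\infty$, we have shown that a correction factor is necessary on finite alphabets. Our proof that it can be exponential in $W_n$ uses an infinite alphabet.
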